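\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\an}[1]{\langle#1\rangle}
\newcommand{\dg}{^\dagger}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\D}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}

\begin{document}

\title{Optimal steady-state entanglement from homodyne-mediated feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two two-level atoms that decay collectively through a cavity can be held at concurrence $0.31$ by feeding the homodyne photocurrent back onto a common laser [J.~Wang, H.~M.~Wiseman and G.~J.~Milburn, Phys.\ Rev.\ A {\bf 71}, 042309 (2005)]. We show that, with a different feedback phase and a detuning, the same apparatus has a pure steady state with concurrence arbitrarily close to one. We then include individual decay, at $s$ times the collective rate, and optimize over all single-atom controls. With perfect detection, the smallest concurrence deficit is of order $s^{2/3}$ under direct feedback, and is asymptotically $\frac12 s\ln(1/s)$ under arbitrary feedback. For imperfect detection we determine the asymptotic optimum within a factor of three. The limits hold for controls of unlimited strength, and the protocols are explicit.
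\end{abstract}

\maketitle

\section{Introduction}

Entanglement is consumed by teleportation, key distribution and distributed computation, and it decays whenever its carriers are coupled to an environment. A source that restores entanglement continuously is therefore valuable. Its quality is measured by how close its steady state comes to a Bell state, and for two qubits we express this through the concurrence $C$~\cite{Wootters}.

A basic source of this kind consists of two atoms radiating into one lossy cavity mode. A common drive gives $C\approx0.11$~\cite{Schneider}. Wang, Wiseman and Milburn raised this to $0.31$ by modulating the drive with the homodyne photocurrent~\cite{WWM}. They asked how much entanglement feedback can sustain in this system, and what becomes of it when the atoms also decay individually.

Later improvements changed the apparatus. Photon counting with collective feedback gives $0.49$, and homodyne feedback on one atom gives $0.81$~\cite{Li,CRH}. Homodyne feedback reaches $C=1$ if the feedback Hamiltonian contains a two-atom interaction~\cite{Yamamoto,Li}. Opposite detunings of the atoms give $C\to1$ without feedback~\cite{WangSchirmer}, but the relaxation then becomes slow, as it must for a wide class of Markovian schemes~\cite{PC}. Individual decay is thus the real test. If its rate is $s$ times the collective rate, photon counting with one-atom pulses achieves $1-C=O(s)$~\cite{CH,CRH}. For homodyne detection the optimum has, to our knowledge, remained open. The general fidelity bounds of Refs.~\cite{KY,OMG} do not settle it, because they become trivial for strong controls.

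Here we answer both questions. Let $\eta$ be the detection efficiency and let $\Lambda=\ln(1/s)$. We obtain three results.

First, for $\eta=1$ and $s=0$, the apparatus of Ref.~\cite{WWM} drives every symmetric initial state to a pure state with
\begin{equation}\label{R1}
C=\sqrt{1-(2\mu^2+1)^{-2}},
\end{equation}
where $\mu>0$ is a feedback gain. This is $0.943$ for $\mu=1$ and $0.994$ for $\mu=2$.

Second, let $C_{\rm dir}$ be the supremum of the steady-state concurrence under direct (Markovian) homodyne feedback with single-atom controls. There are absolute constants $k,K>0$ such that, for $0<s<1$,
\begin{align}
k s^{2/3}\le 1-C_{\rm dir}&\le K s^{2/3} &&(\eta=1),\label{R2}\\
1-C_{\rm dir}&\ge k\min(1-\eta,\sqrt s) &&(\eta<1).\label{R2b}
\end{align}
The case $\eta=0$ includes constant driving without feedback.

Third, let $C_{\rm opt}$ be the supremum when the single-atom controls may depend on the whole photocurrent record. For fixed $0<\eta\le1$ and $s\to0$,
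\begin{equation}\label{R3}
\frac{s}{2\eta}\big[\Lambda-3\ln\Lambda-O(1)\big]\le 1-C_{\rm opt}\le\frac{3s\Lambda}{2\eta},
\end{equation}
and for $\eta=1$,
\begin{equation}\label{R4}
1-C_{\rm opt}=\tfrac12 s\Lambda\,\big[1+O(\Lambda^{-1/3})\big].
\end{equation}
For small $s$, feedback with memory at any fixed $\eta>0$ therefore outperforms every direct homodyne scheme with single-atom controls, even one with a perfect detector.

Section~\ref{model} sets out the model and solves for the new steady state. Section~\ref{purity} evaluates its entanglement and derives all the lower bounds on $1-C$ from a relation between entanglement and purity. Section~\ref{bayes} constructs the protocols that complete Eqs.~(\ref{R3}) and (\ref{R4}). Section~\ref{disc} contains a discussion.

\section{Model and master equation}\label{model}

We use the quantum-trajectory theory of feedback~\cite{WM93,W94}, which covers both direct feedback and Bayesian feedback based on the conditioned state~\cite{DJ}. The two have been compared for one atom in Ref.~\cite{WMW}.

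After elimination of the cavity~\cite{WWM}, the atoms decay through the collective operator
\begin{equation}
c=\sigma_1+\sigma_2=J_x-iJ_y ,
\end{equation}
where $\sigma_j=\ket g\bra e_j$ and $J_{x,y,z}$ are the components of the total spin. We measure time in units of the inverse collective decay rate. Individual decay is described by
\begin{equation}
\N=s_1\D[\sigma_1]+s_2\D[\sigma_2],\qquad s=\tfrac12(s_1+s_2),
\end{equation}
with $\D[L]\rho=L\rho L\dg-\frac12\{L\dg L,\rho\}$. Thus $s$ is the inverse cooperativity. The states $\ket{ee}$, $\ket T=(\ket{eg}+\ket{ge})/\sqrt2$ and $\ket{gg}$ span the triplet. The singlet $\ket S=(\ket{eg}-\ket{ge})/\sqrt2$ is annihilated by all three spin components.

Constants in $O(\cdot)$ never depend on the state, the protocol or $s$. They may depend on $\eta$ only in Eq.~(\ref{R3}) and in Secs.~\ref{all} and \ref{bayes}.

\subsection{Homodyne detection}

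Only the cavity output is observed. The record obeys $dY=2\sqrt\eta\an{J_x}dt+dW$, where $W$ is a Wiener process. Without control, the conditioned state obeys
\begin{equation}\label{sme}
d\rho=(\D[c]+\N)\rho\,dt+\sqrt\eta\,\mathcal H[c]\rho\,dW,
\end{equation}
where $\mathcal H[L]\rho=L\rho+\rho L\dg-\an{L+L\dg}\rho$.

\subsection{Dynamics with feedback}

We call a sum of single-atom Hamiltonians, or a product of single-atom unitaries, \emph{local}. A \emph{protocol} specifies a local unitary $U_t$, the accumulated control, as a function of the record up to time $t$. The conditioned state is $\rho_t=U_t\tilde\rho_tU_t\dg$, where $\tilde\rho_t$ obeys Eq.~(\ref{sme}) with $c$ and $\sigma_j$ replaced by $U_t\dg cU_t$ and $U_t\dg\sigma_jU_t$. This allows arbitrary filters, delays, strong drives and instantaneous pulses. A change of the local oscillator phase is equivalent to a rotation about $z$.

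Direct feedback is the protocol generated by $H+F\,dY/dt$, with $H$ and $F$ constant and local. It gives~\cite{WM93,W94}
\begin{align}
d\rho&=(\LL+\N)\rho\,dt+X\,dW,\label{dsme}\\
\LL\rho&=-i[H',\rho]+\D[L]\rho+(1-\eta)\D[c]\rho ,
\end{align}
where
\begin{gather}
L=\sqrt\eta\,c-iF,\qquad X=\mathcal H[L]\rho,\nonumber\\
H'=H+\tfrac12\sqrt\eta\,(c\dg F+Fc).
\end{gather}
The scheme of Ref.~\cite{WWM} has $H$ and $F$ proportional to $J_y$ in our phase convention.

An overbar denotes a limit of $t^{-1}\int_0^t{\rm E}[\,\cdot\,]\,dt'$ along a sequence $t\to\infty$, thinned so that all the averages we use converge. The state $\bar\rho$ is the unconditional steady state whenever the system settles to one. We define $C_{\rm opt}$ as the supremum of $C(\bar\rho)$ over protocols, initial states and sequences, and $C_{\rm dir}$ as the same supremum over direct feedback. Our constructions for $s>0$ work for every initial state and every sequence.

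\subsection{Steady-state solution}\label{steady}

Let $\eta=1$ and $\mu>0$, and put $\lambda=\mu-i$ and $n=2\mu^2+1$. We choose
\begin{align}
F&=\lambda c+\lambda^*c\dg=2\mu J_x-2J_y,\\
H&=-\Big(\mu+\frac1{2\mu}\Big)J_z+\omega\big(\ket T\bra S+\ket S\bra T\big).
\end{align}
The last term is local, since it equals $\omega(\sigma^z_1-\sigma^z_2)/2$. For $\omega=0$ the scheme needs only a detuned laser and one modulator of fixed phase.

These choices give $iL=\mu c+\lambda^*c\dg$ and
\[
H'=H+\mu c\dg c+\tfrac12(\lambda c^2+\lambda^*c^{\dagger2}).
\]
On the span of $\ket{ee}$ and $\ket{gg}$,
\begin{equation}
H'=\begin{pmatrix}\mu-\frac1{2\mu}&\lambda^*\\ \lambda&\mu+\frac1{2\mu}\end{pmatrix}.
\end{equation}
Its eigenvectors are
\begin{equation}
\ket\psi=\frac{\lambda^*\ket{ee}-\mu\ket{gg}}{\sqrt n},\quad
\ket\phi=\frac{\mu\ket{ee}+\lambda\ket{gg}}{\sqrt n}.
\end{equation}
Also $H'\ket T=2\mu\ket T+\omega\ket S$ and $H'\ket S=\omega\ket T$. The jump operator satisfies $L\ket S=L\dg\ket S=0$ and
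\begin{gather}
L\ket\psi=0,\qquad iL\ket\phi=\sqrt{2n}\,\ket T,\nonumber\\
iL\ket T=\sqrt{2/n}\,\big(\ket\psi+2\mu\lambda^*\ket\phi\big).
\end{gather}
So $\ket\psi$ meets the pure-steady-state condition of Ref.~\cite{Yamamoto}.

Let $C_n=\sqrt{1-n^{-2}}$. Under $\LL$, the four populations and the coherence $B=\bra T\rho\ket S$ obey the closed equations
\begin{align}
\dot P_\psi&=(2/n)P_T,\nonumber\\
\dot P_\phi&=-2nP_\phi+2nC_n^2P_T,\nonumber\\
\dot P_T&=2nP_\phi-2nP_T-2\omega\operatorname{Im}B,\label{rates}\\
\dot P_S&=2\omega\operatorname{Im}B,\nonumber\\
\dot B&=-(n+2i\mu)B+i\omega(P_T-P_S).\nonumber
\end{align}
For $\omega=s=0$ they imply that $P_\phi+C_nP_T$ decays exponentially at the rate $2n(1-C_n)\ge1/n$. Every triplet state therefore converges to $\ket\psi$.

For $s>0$ we take $\omega=1$. Individual decay adds $O(s)$ to each line of Eq.~(\ref{rates}). In a steady state the first line gives $P_T=O(ns)$, and the second then gives $P_\phi=O(ns)$. The last two lines give
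\[
\frac{n(P_T-P_S)}{n^2+4\mu^2}=O(s).
\]
Since $4\mu^2\le n^2$, we also have $P_S=O(ns)$. Hence
\begin{equation}\label{Ppsi}
1-P_\psi=O(ns).
\end{equation}

\section{Entanglement and purity}\label{purity}

Besides the concurrence we use the infidelity
\begin{equation}
\delta(\rho)=1-\max_\Phi\bra\Phi\rho\ket\Phi ,
\end{equation}
where $\Phi$ runs over maximally entangled states. It is concave, and every two-qubit state satisfies~\cite{VV}
\begin{equation}\label{VV}
\delta\le1-C\le2\delta .
\end{equation}

The concurrence of $\ket\psi$ is $2\mu|\lambda|/n=C_n$, which proves Eq.~(\ref{R1}). In particular $\delta(\psi)\le1-C_n\le n^{-2}$. The triangle inequality gives $\sqrt{\delta(\rho)}\le\sqrt{\delta(\psi)}+\sqrt{1-P_\psi}$. By Eq.~(\ref{Ppsi}), the steady state with individual decay thus has $1-C=O(n^{-2}+ns)$. The choice $n=s^{-1/3}$ proves the upper bound in Eq.~(\ref{R2}).

\subsection{A quantity that the controls cannot change}

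Individual decay makes the state mixed, and measurement must remove this mixedness. Purity alone does not give the right bound, since feedback can speed up purification~\cite{Jacobs}. However, rapid purification also makes the single-atom Bloch vectors diffuse away from zero, which costs entanglement. We therefore combine the two effects.

Let $\Sigma_1,\dots,\Sigma_6$ be the single-atom Pauli operators, and let $r_l=\an{\Sigma_l}$. Define
\begin{equation}
p=\tfrac12(1-\Tr\rho^2),\quad q=\sum_lr_l^2,\quad z=p(1+q).
\end{equation}
For a smooth function $f$ of the state, write $df=\A f\,dt+\B f\,dW$ for its It\^o differential under Eq.~(\ref{sme}). If $f$ is invariant under local unitaries, then $f(\rho_t)=f(\tilde\rho_t)$. The same formula then holds, with coefficients evaluated at $\rho_t$, under \emph{every} protocol. This applies to $p$, $q$ and $z$.

We shall show that, for all states and all $s\le1$,
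\begin{gather}
z\le3\delta,\qquad z\le\delta(1+8z),\label{za}\\
\A z\ge s-O\big((s+z)\sqrt\delta\big),\label{zb}\\
(\B z)^2\le4\eta z^2\big[1+O(\sqrt\delta)\big].\label{zc}
\end{gather}

Write $\rho=\sum_{j=0}^3w_j\ket j\bra j$, with $w_0=1-\epsilon$ the largest eigenvalue. From $p=\sum_{i<j}w_iw_j$ and $w_0^2\le\Tr\rho^2\le w_0$ we get
\begin{equation}\label{eps}
w_0\epsilon\le p\le\epsilon\le\min(2p,\delta).
\end{equation}
Let $\Phi$ attain the maximum in $\delta$. Then $\|\rho-\ket\Phi\bra\Phi\|_1\le2\sqrt\delta$, so the three states $\rho$, $\ket0$ and $\ket\Phi$ are within $O(\sqrt\delta)$ of one another. Traceless single-atom operators have zero mean in $\Phi$, and hence mean $O(\sqrt\delta)$ in $\rho$ and in $\ket0$. Each Bloch vector has length at most $\min(1,2\sqrt\delta)$, so $q\le\min(2,8\delta)$. With $p\le\delta$, this gives Eq.~(\ref{za}).

Next consider $p$. Put $a=J_x-\an{J_x}$ and $c'=c-\an{J_x}$. Then $\mathcal H[c]\rho=c'\rho+\rho c'^{\dagger}$ and $c'+c'^{\dagger}=2a$. The shift of $c$ changes $\D[c]$ only by a commutator. Expanding $dp=-\Tr(\rho\,d\rho)-\frac12\Tr(d\rho)^2$ gives
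\begin{align}
\A p&=-\Tr(\rho\N\rho)+(1-\eta)R-2\eta\Tr(\rho a\rho a),\label{Ap}\\
\B p&=-2\sqrt\eta\Tr(\rho^2a),
\end{align}
where $R=-\Tr(\rho\D[c]\rho)$. We estimate these terms in turn.

In $\Phi$ we have $\an{\sigma_j\dg\sigma_j}=\frac12$ and $\an{\sigma_j}=0$. Therefore
\begin{equation}\label{noise}
-\Tr(\rho\N\rho)=s+O(s\sqrt\delta).
\end{equation}
Let $\kappa=\bra0J_x^2\ket0$. Since $a_{00}=O(\epsilon)$, Eq.~(\ref{eps}) gives
\begin{equation}\label{kap}
\Tr(\rho a\rho a)=\sum_{i,j}w_iw_j|a_{ij}|^2\le2p\kappa+O(p^2).
\end{equation}
Let $v=\sum_{j\ge1}|c_{j0}|^2$ and $v'=\sum_{j\ge1}|c_{0j}|^2$. For $\epsilon\le\frac14$,
\begin{equation}\label{Rv}
R=\sum_{i,j}|c_{ij}|^2w_j(w_j-w_i)\ge\tfrac38v-\epsilon v'-O(p^2).
\end{equation}
Now $v'-v=\bra0[c,c\dg]\ket0=O(\sqrt\delta)$, because $[c,c\dg]=-2J_z$. It follows that $R\ge-O(p\sqrt\delta)$. This also holds for $\epsilon>\frac14$, where $p$ and $\delta$ are bounded below. Altogether,
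\begin{equation}\label{Ap2}
\A p\ge s-4\eta p\kappa-O\big((s+p)\sqrt\delta\big).
\end{equation}

For the noise term, $\Tr(\rho a)=0$ gives
\[
\Tr(\rho^2a)=-\sum_jw_j(1-w_j)a_{jj}.
\]
The term $j=0$ is $O(\epsilon^2)$. The others sum to at most $\epsilon(1+|\an{J_x}|)$ in modulus, since $\|J_x\|=1$. As $\epsilon=p+O(p^2)$,
\begin{equation}\label{Bp}
|\B p|\le2\sqrt\eta\,p\,\big[1+O(\sqrt\delta)\big].
\end{equation}

Finally consider $q$. Each $r_l$ has bounded drift and noise $\sqrt\eta\,u_l\,dW$, where
\begin{align*}
u_l&=\an{\{\Sigma_l,J_x\}}-i\an{[\Sigma_l,J_y]}-2\an{J_x}r_l\\
&=2\operatorname{Re}\bra\Phi\Sigma_lJ_x\ket\Phi+O(\sqrt\delta).
\end{align*}
For either atom, the three vectors $\Sigma_l\ket\Phi$ are orthonormal. The vector $J_x\ket\Phi$ is a real combination of them, because a traceless Hermitian operator on one atom acts on $\Phi$ like such an operator on the other. Hence $\sum_lu_l^2=8\kappa+O(\sqrt\delta)$, and
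\begin{equation}\label{Aq}
\A q=8\eta\kappa+O(\sqrt\delta),\qquad \B q=O(\sqrt{\eta\delta}).
\end{equation}

The product rule reads
\begin{align*}
\A z&=(1+q)\A p+p\,\A q+\B p\,\B q,\\
\B z&=(1+q)\B p+p\,\B q.
\end{align*}
The term $8\eta p\kappa$ from Eq.~(\ref{Aq}) outweighs the rapid-purification term $-4\eta p\kappa$ in Eq.~(\ref{Ap2}). Since $q=O(\delta)$, Eqs.~(\ref{zb}) and (\ref{zc}) follow.

\subsection{The limit on direct feedback}

Let $\rho$ satisfy $(\LL+\N)\rho=0$. Apply It\^o's formula to Eq.~(\ref{dsme}) at $\rho$. For any invariant function $f$ it gives $\A f=\frac12D^2f[X,X]$, where $D^2f$ is the Hessian. For $f=z$ this is
\begin{align}
\A z={}&-\tfrac12(1+q)\|X\|_2^2+p\sum_l(\Tr\Sigma_lX)^2\nonumber\\
&-2\Tr(\rho X)\sum_lr_l\Tr(\Sigma_lX),
\end{align}
with $\|X\|_2^2=\Tr X^2$. We have $\sum_l(\Tr\Sigma_lX)^2\le4\|X\|_2^2$. Also $\Tr(\rho X)=-\B p=O(p)$, whatever $F$ is. Thus for $\delta\le\frac1{16}$,
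\[
\A z\le-\tfrac14\|X\|_2^2+O(p\sqrt\delta)\|X\|_2\le O(\delta^3).
\]
Comparison with Eq.~(\ref{zb}) gives $s\le O(s\sqrt\delta+\delta^{3/2})$. Hence $\delta\ge ks^{2/3}$, which completes Eq.~(\ref{R2}).

For $\eta<1$ we use $f=p$, for which $\A p=-\frac12\|X\|_2^2\le0$. Since $\|c\dg\ket\Phi\|=\|c\ket\Phi\|$, we have
\[
\|c\dg\ket0\|\le\|c\ket0\|+O(\sqrt\delta),\qquad \|c\ket0\|^2=v+O(\delta).
\]
So both $v'$ and $\kappa$ are $O(v+\delta)$. For $\delta\le\frac14$, Eqs.~(\ref{Ap})--(\ref{Rv}) then give
\[
0\ge s-O(s\sqrt\delta)+\big[\tfrac38(1-\eta)-O(\delta)\big]v-O(\delta^2).
\]
If $\delta\le k(1-\eta)$ with $k$ small enough, the bracket is nonnegative and $s=O(\delta^2)$. This proves Eq.~(\ref{R2b}).

\subsection{The limit on all feedback}\label{all}

Now take any protocol, and let $s$ be small. Put $z_0=\Lambda^{-2}$ and define $h$ by $h(0)=0$ and
\begin{equation}
h'(z)=\max\Big\{0,\ \ln\frac{z_0+s}{z+s}\Big\}.
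\end{equation}
This derivative is Lipschitz, so It\^o's formula applies. Since $h(z_t)$ is bounded, the average of its drift $h'\A z+\frac12h''(\B z)^2$ vanishes. Here $h''=-1/(z+s)$ for $z<z_0$, and $h''=0$ for $z>z_0$. Equations~(\ref{zb}) and (\ref{zc}) give
\begin{equation}\label{bal}
s\,\overline{h'\,[1-O(\sqrt\delta)]}\le\overline{\chi\,\big[2\eta z+O\big(z\sqrt\delta\,(1+h')\big)\big]},
\end{equation}
where $\chi$ is the indicator of $z\le z_0$.

For $z\le z_0$ we have $\sqrt z\,h'\le\sqrt z\ln(z_0/z)\le\sqrt{z_0}$. By Eq.~(\ref{za}) we also have $\sqrt{z\delta}\le\sqrt3\,\delta$ and $z\le\delta(1+8z_0)$. The right side of Eq.~(\ref{bal}) is therefore at most $[2\eta+O(1/\Lambda)]\,\bar\delta$.

On the left side, $h'$ is convex, nonincreasing and $O(\Lambda)$. By Jensen's inequality that side is at least
\[
s\,\big[h'(3\bar\delta)-O(\Lambda\bar\delta^{1/2})\big].
\]
If $\bar\delta\le s\Lambda/2\eta$, this is at least $s[\Lambda-3\ln\Lambda-O(1)]$. Whether or not that condition holds, we conclude that
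\begin{equation}\label{low}
\bar\delta\ge\frac s{2\eta}\big[\Lambda-3\ln\Lambda-O(1)\big].
\end{equation}
Concavity gives $1-C(\bar\rho)\ge\delta(\bar\rho)\ge\bar\delta$, which proves the lower bounds in Eqs.~(\ref{R3}) and (\ref{R4}). By Eq.~(\ref{VV}), the same bound holds for the average concurrence of the conditioned states.

\section{Conditioned state and Bayesian feedback}\label{bayes}

To reach this limit we store the entanglement in the singlet and repair it with pulses on one atom, as Carvalho and Hope do with photon counting~\cite{CH}. A homodyne detector gives no click to announce an error. We instead make the triplet radiate a steady field, and trigger the pulse when the inferred error probability crosses a threshold. This is Shiryaev's rule for detecting a change in a noisy signal~\cite{Shiryaev}. Related logarithms arise in filtering Markov chains~\cite{KZ} and in continuous error tracking~\cite{Mohseninia}.

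\subsection{The threshold rule}

We apply direct feedback with $H$ and $F$ linear in $J_{x,y,z}$, to be chosen below, and follow
\[
x=1-\bra S\rho\ket S,\qquad y=\an{J_x}.
\]
Whenever $x\ge\frac67$, we apply to atom~1 the Pauli operator that makes $x$ smallest. The three Pauli operators map the other three Bell states to the singlet. One of those states has weight at least $\frac27$, so the pulse leaves $x\le\frac57$.

Between pulses, Eq.~(\ref{dsme}) gives
\begin{equation}\label{dx}
dx=\nu\,dt+2\sqrt\eta\,(1-x)y\,dW,
\end{equation}
where $\nu=-\bra S\N\rho\ket S=s+O(s\sqrt x)$. Each pulse lowers $x$ by at least $\frac17$, while its drift is $O(s)$. The expected number of pulses up to time $t$ is therefore $O(1+st)$.

Let $\tau$ be the triplet block of $\bar\rho$. Averaging the equation of motion shows that $\LL\bar\rho$ is balanced by $\N\bar\rho$ and by the pulses, both of which are $O(s)$. All operators in $\LL$ commute with the triplet projector, so
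\begin{equation}\label{tau}
\LL\tau=O(s),\qquad\Tr\tau=\bar x,\qquad\Tr(J_x\tau)=\bar y .
\end{equation}
The constant here is independent of $H$ and $F$.

On $[0,\frac67]$ choose a function $V$ with
\[
V'(x)=\int_x^{6/7}\frac{du}{(u+s)(1-u)^2}.
\]
Then $0\le V'\le\Lambda+O(1)$, and pulses can only lower $V$. Between pulses the drift of $V$ is $V'\nu-2\eta y^2/(x+s)$. Since $V$ is bounded, the average of this drift is nonnegative. For any real $m$ we have $y^2/(x+s)\ge2my-m^2(x+s)$. Hence
\begin{equation}\label{key}
2m\bar y-m^2(\bar x+s)\le\frac s{2\eta}[\Lambda+O(1)]\big[1+O(\sqrt{\bar x})\big].
\end{equation}

To bound the concurrence, let $\tau_+,\tau_0,\tau_-$ be the populations of $\tau$ for the spin component along any axis. Averaging $\bar\rho$ over collective rotations about that axis cannot increase $C$. It produces an X-shaped density matrix, for which $C\ge2|\rho_{\uparrow\downarrow,\downarrow\uparrow}|-2\sqrt{\rho_{\uparrow\uparrow,\uparrow\uparrow}\,\rho_{\downarrow\downarrow,\downarrow\downarrow}}$~\cite{YE}. Since $-2\operatorname{Re}\rho_{\uparrow\downarrow,\downarrow\uparrow}=1-\bar x-\tau_0$,
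\begin{equation}\label{conc}
1-C(\bar\rho)\le\bar x+\tau_0+2\sqrt{\tau_+\tau_-}.
\end{equation}

\subsection{Arbitrary efficiency}

Take $F=0$ and $H=-J_y$, so that $\LL=\D[c-1]$. On the triplet, let $M=(1-c)^{-1}=1+c+c^2$. Substitution shows that $\tau_*=MM\dg/11$ is stationary; this is the known steady state of cooperative resonance fluorescence~\cite{Puri}. It has full rank, and only multiples of the identity commute with $c$ and $c\dg$ on the triplet. These two properties imply that it is the unique steady state there~\cite{Frigerio}.

Thus $\LL$ is invertible on traceless triplet operators, and Eq.~(\ref{tau}) gives $\tau=\bar x\tau_*+O(s)$. The populations of $\tau_*$ along $x$ are $(17,4,1)/22$, so $\bar y=\frac8{11}\bar x+O(s)$.

We use Eq.~(\ref{key}) with $m=\frac8{11}$. It first shows that $\bar x=O(s\Lambda)$, and then that
\[
\bar x\le\frac{121}{128}\,\frac s\eta\,[\Lambda+O(1)].
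\]
Equation~(\ref{conc}) now gives
\begin{equation}
1-C(\bar\rho)\le\frac{11(13+\sqrt{17})}{128}\,\frac{s\Lambda}\eta\,[1+o(1)].
\end{equation}
The prefactor is below $1.48$, which completes Eq.~(\ref{R3}).

\subsection{Unit efficiency}

The limit~(\ref{low}) calls for the largest possible signal, $\bar y\approx\bar x$. For $\eta=1$ we obtain it by pumping the triplet toward a spin coherent state close to the $x$ axis. The feedback is the collective version of that used for one atom in Ref.~\cite{WW}, and we add a strong field along the target direction.

Let $\theta=\Lambda^{-1/6}$ and define
\begin{align*}
J_\parallel&=\cos\theta\,J_x-\sin\theta\,J_z,\\
J_\perp&=\sin\theta\,J_x+\cos\theta\,J_z .
\end{align*}
We choose
\begin{equation}
H=\Lambda J_\parallel,\qquad F=(\sin\theta-1)J_y .
\end{equation}
Then $L=\cos\theta\,J_\parallel+\sin\theta\,(J_\perp-iJ_y)$. The operator $J_\perp-iJ_y$ raises $J_\parallel$ by one, with matrix elements of modulus $\sqrt2$. Apart from the term $-i\Lambda[J_\parallel,\cdot\,]$, the generator $\LL$ is $O(1)$.

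We read Eq.~(\ref{tau}) in the eigenbasis of $J_\parallel$. Its off-diagonal entries show that the coherences of $\tau$ are $O(\xi)$, where $\xi=s+\bar x/\Lambda$. Its $(+,+)$ and $(-,-)$ entries then give
\[
2\sin^2\!\theta\;\tau_0=O(\xi),\qquad 2\sin^2\!\theta\;\tau_-=O(\xi).
\]
So $\tau_0$ and $\tau_-$ are $O(\xi\Lambda^{1/3})$. Since $J_x=\cos\theta\,J_\parallel+\sin\theta\,J_\perp$,
\begin{align*}
\bar y&=\cos\theta\,(\bar x-\tau_0-2\tau_-)+O(\xi)\\
&\ge\bar x\,[1-O(\Lambda^{-1/3})]-O(s\Lambda^{1/3}).
\end{align*}

Equation~(\ref{key}) with $m=1$ gives first $\bar x=O(s\Lambda)$, and then $\bar x\le\frac12s\Lambda+O(s\Lambda^{2/3})$. Hence $\xi=O(s)$, and $\tau_0+2\sqrt{\tau_+\tau_-}=O(s\Lambda^{2/3})$. By Eq.~(\ref{conc}),
\begin{equation}
1-C(\bar\rho)\le\tfrac12s\Lambda+O(s\Lambda^{2/3}).
\end{equation}
Together with Eq.~(\ref{low}), this proves Eq.~(\ref{R4}).

\section{Discussion}\label{disc}

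The value $0.31$ is not a limit of collective homodyne feedback. A change of feedback phase and a detuning give a pure state with concurrence as close to one as desired, without individual addressing or a two-atom feedback Hamiltonian. The relaxation rate is at least $\sqrt{1-C^2}$. This is consistent with the trade-off of Ref.~\cite{PC}, whose bound is proportional to $1-C^2$ times the squared size of the jump operator. Here the feedback gain makes that second factor grow like $n$.

With individual decay, the deficit $1-C$ is at least of order $s^{1/2}$ under constant driving alone. It falls to order $s^{2/3}$ with the best direct feedback, and to $\frac12s\ln(1/s)$ with the best feedback of any kind, both at unit efficiency. Photon counting without dark counts reaches $O(s)$~\cite{CRH}, and our protocols do not surpass it. Equation~(\ref{low}) shows that no homodyne protocol can. The advantage that Ref.~\cite{CRH} found for particular feedback laws is thus unavoidable, but it is only logarithmic.

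The results for $s>0$ give orders of magnitude and asymptotic constants, and the correction in Eq.~(\ref{R4}) decays slowly. The protocols assume negligible loop delay and instantaneous pulses, and the model requires a cavity linewidth larger than the control frequencies. Open problems include the exact constant for $\eta<1$, the optimum at moderate cooperativity, and the corresponding limits for more than two atoms.

\end{document}
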